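\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LRS}{LRS}

\begin{document}
\title{Explicit Optimal $r$-Minimal Codes with Respect to Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
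\maketitle

\noindent{\bf Abstract}---We construct short $r$-minimal rank metric codes explicitly over a field extension of degree $m$. We first bound the generalized rank weights of a linearized Reed--Solomon code whose blocks are merged into a single block. It follows that such a code of dimension $k$ is $r$-minimal at length $mr+(r+1)(k-r-1)+1$, which is exactly the length that Xu, Kan and Han obtained by counting. This holds over every cyclic extension of an infinite field, and over $\F_{q^m}/\F_q$ whenever $(r+1)(k-r-1)<m(q-1)$. Next, we remove the remaining redundancy by a rounding argument over a second skew polynomial ring. For every $q$, every $1\leqslant r\leqslant m-2$ and every $k$ above a threshold of size $O(r^3m^5\log^2m)$, we obtain explicit $r$-minimal codes of length $(r+1)k$, the least possible. The same construction gives explicit maximum $(h,t)$-evasive subspaces for all $h\leqslant t<m$ in all large admissible dimensions. Finally, we prove a lower bound which shows that, for fixed $r$, the length $(r+1)k$ cannot be attained until $k$ is of order $m^2$.

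\section{Introduction}

A linear code is minimal if the support of a nonzero codeword contains the support of no codeword other than its multiples. In the Hamming metric, such codes arose in secret sharing \cite{Massey}. Counting arguments readily produce short ones, while explicit constructions of comparable length came much later (see \cite{ABDN} and the survey \cite{Scotti}).

Minimal rank metric codes were introduced by Alfarano, Borello, Neri and Ravagnani in \cite{ABNR}, and were characterized by their second generalized rank weight in \cite{BMN}. In \cite{XKH}, Xu, Kan and Han extended the notion to $r$-minimal codes and studied the least length $\varpi_{\E/\F}(k,r)$ of a $k$-dimensional $r$-minimal code over an extension $\E/\F$ of degree $m$. They determined it for $r=0$ and for $r\geqslant m-1$, and proved that for finite fields
\begin{equation}\label{eq:XKH}
(m-1)r+k\leqslant\varpi_{\E/\F}(k,r)\leqslant mr+(r+1)(k-r-1)+1.
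\end{equation}
Recently, Giannoni and Neri \cite{GN} used random matrices over an auxiliary field to prove that maximum $h$-scattered subspaces exist in all large admissible dimensions, and explicit examples were then given in \cite{New}. Giannoni \cite{Gia} extended the random construction to $(h,t)$-evasive subspaces with $\gcd(h,t+1)=1$. He deduced that $r$-minimal codes of length $(r+1)k$ exist for large $k$ if $\gcd(m,r+1)=1$, and that $\varpi_{\E/\F}(k,1)=2k$ for odd $m$ and large $k$.

Neither the upper bound in \eqref{eq:XKH} nor the results of \cite{Gia} exhibit a code. Short explicit minimal codes are known for $k=3$ and $k=4$ (see \cite{ABNR,BMN,LLMT}). Explicit evasive subspaces can also be extracted from subspace designs (see \cite{GWX}), which is useful when $k$ is much larger than $m$ but does not reach the bounds above. For general $k\leqslant m$, we know of no earlier explicit minimal codes whose length has smaller order than $km$.

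In this paper, we attain the upper bound in \eqref{eq:XKH} by a closed formula, and we attain the true minimum explicitly once $k$ exceeds a polynomial in $m$. By explicit we mean that a generator matrix is written down from bases and primitive elements of a few fields, with no random choice and no search among codes. Our results are organized as follows.

In Section 3, we regard a linearized Reed--Solomon code \cite{MP} as a rank metric code. We prove an inequality for a skew analogue of the folded Wronskian (Proposition \ref{prop:wronskian}), and use it to bound the generalized rank weights (Theorem \ref{thm:weights}). In particular, if $\gamma$ is a primitive element and $(\tau_1,\dots,\tau_m)$ is a basis of $\F_{q^m}/\F_q$, then the vectors
\[
\Big(\gamma^{\,i(q^l-1)/(q-1)}\,\tau_j^{q^l}\Big)_{0\leqslant l<k},\qquad i=0,1,2,\dots,\quad j=1,\dots,m,
\]
taken in lexicographic order of $(i,j)$, are the columns of an $r$-minimal code as soon as their number reaches the right hand side of \eqref{eq:XKH}, provided that $0<(r+1)(k-r-1)<m(q-1)$ (Theorem \ref{thm:minimal}).

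In Section 4, we work over an arbitrary finite field. For every rational rate and every $H$, we construct long codes of exactly that rate such that $\mathbf d_h>hm(1-k/n)$ for all $h\leqslant H$ (Theorem \ref{thm:main}). This gives explicit $r$-minimal codes of length $(r+1)k$ (Corollary \ref{cor:optimal}), as well as explicit maximum evasive subspaces and maximum rank distance (MRD) codes (Corollary \ref{cor:evasive}), with no coprimality condition on their parameters.

In Section 5, we show that $(r+1)k$ is the least possible length for $1\leqslant r\leqslant m-2$ (Proposition \ref{prop:lower}). We also show that, for fixed $r$, $m=o(k)$ and $k=o(m^2)$,
\[
\varpi_{\E/\F}(k,r)\geqslant(r+1)k+\Big(\frac{r^2}{2r+2}-o(1)\Big)m
\]
(Theorem \ref{thm:lower}). In this range, the excess of the codes of Section 3 over $(r+1)k$ is therefore optimal up to a factor $4+o(1)$.

We do not determine $\varpi_{\E/\F}(k,r)$ for all parameters. Below the threshold of Corollary \ref{cor:optimal}, our codes attain the upper bound in \eqref{eq:XKH} or come close to it, but we do not claim to improve it. For fixed $k$ and large $m$, the gap in \eqref{eq:XKH} remains open.

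\section{Preliminaries}

Throughout the paper, $\E/\F$ is a cyclic field extension of degree $m\geqslant2$, $\sigma$ generates its Galois group, and $(\tau_1,\dots,\tau_m)$ is a basis of $\E/\F$. When $\F=\F_q$, we take $\sigma(\alpha)=\alpha^q$. We write $\E^n$ and $\E^{[n]}$ for the spaces of row and column vectors, $\col(G)$ for the set of columns of a matrix $G$, and $A\leqslant_\F X$ if $A$ is an $\F$-subspace of $X$.

\subsection{Rank metric codes and evasive subspaces}

An $[n,k]$ code is a $k$-dimensional $\E$-subspace of $\E^n$. Expanding the codewords of a code $D$ in the basis $(\tau_j)$ gives vectors in $\F^n$, which span the rank support $\chi(D)$. We put $\wt(D)=\dim_\F\chi(D)$. By \cite[Lemma 2.1]{XKH}, for any matrix $V$ whose rows span $D$, we have
\begin{equation}\label{eq:wt}
\wt(D)=\dim_\F\langle\col(V)\rangle_\F=n-\dim_\F\{v\in\F^{[n]}\mid Vv=0\}.
\end{equation}
The $h$-th generalized rank weight $\mathbf d_h(C)$ is the least value of $\wt(D)$ over the $h$-dimensional subcodes $D$ of $C$. It will be convenient to use the \emph{deficiency}
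\[
\df(D)=m\dim_\E(D)-\wt(D).
\]
Since one codeword enlarges the support by at most $m$ dimensions, $D\subseteq D'$ implies $\df(D)\leqslant\df(D')$.

A code $C$ is \emph{$r$-minimal} if no two $r$-dimensional subcodes have strictly nested rank supports, and \emph{minimal} if it is $1$-minimal. We use this notion only through the following result.

\begin{lemma}[{\cite[Theorem 4.4]{XKH}}]\label{lem:criterion}
Let $C$ be an $[n,k]$ code with $k\geqslant r+1$. Then $C$ is $r$-minimal if and only if $\mathbf d_{r+1}(C)\geqslant mr+1$, that is, if and only if $\df(D)<m$ for every subcode $D$ of dimension at most $r+1$.
\end{lemma}

A subspace $J\leqslant_\F\E^k$ is \emph{$(h,t)$-evasive} if it spans $\E^k$ over $\E$ and meets every $h$-dimensional $\E$-subspace in $\F$-dimension at most $t$.

\begin{lemma}[{\cite[Corollary 4.9]{BCMT}}]\label{lem:BCMT}
Let $\F$ be finite, $1\leqslant h\leqslant t<m$ and $k\geqslant h+1$. Every $(h,t)$-evasive subspace of $\E^k$ has dimension at most $km(t+1-h)/(t+1)$.
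\end{lemma}

An evasive subspace attaining this bound is called \emph{maximum}.

\subsection{Skew polynomials}

Let $R=\E[z;\sigma]$ be the ring of polynomials $\sum_lf_lz^l$ over $\E$ with the rule $z\alpha=\sigma(\alpha)z$. It is a domain with division with remainder on both sides \cite{Ore}, and $z^m$ is central. Let $R_k$ be the left $\E$-space of polynomials of degree less than $k$. For $\xi\in\E^*$ and $l\geqslant0$, put $N_l(\xi)=\xi\sigma(\xi)\cdots\sigma^{l-1}(\xi)$, so that
\begin{equation}\label{eq:cocycle}
N_{u+l}(\xi)=N_u(\xi)\,\sigma^u(N_l(\xi)),
\end{equation}
and $N_m(\xi)\in\F^*$ is the norm of $\xi$. Define
\[
\ev_\xi:R\longrightarrow\End_\F(\E),\qquad\sum_lf_lz^l\longmapsto\sum_lf_lN_l(\xi)\sigma^l.
\]

\begin{definition}
An element $\gamma\in\E^*$ is $\ell$-regular if $N_l(\gamma)\neq1$ for all $0<l<\ell$.
\end{definition}

\begin{lemma}\label{lem:skew}
{\bf(1)} The map $\ev_\xi$ is a surjective ring homomorphism with kernel $(z^m-N_m(\xi))R$.

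{\bf(2)} If $\F=\F_q$, then every primitive element of $\E$ is $m(q-1)$-regular. If $\F$ is infinite, then it contains an $\ell$-regular element for every $\ell$.
\end{lemma}

\begin{proof}
{\bf(1)} The map sends $z$ to the operator $\xi\sigma$, which satisfies the commutation rule and $(\xi\sigma)^m=N_m(\xi)$. By the linear independence of $1,\sigma,\dots,\sigma^{m-1}$ and a dimension count, it is bijective on $R_m$. The assertion follows by division with remainder.

{\bf(2)} Let $\gamma$ be primitive and $N_l(\gamma)=1$. Then $\sigma^l(\gamma)/\gamma=\sigma(N_l(\gamma))/N_l(\gamma)=1$, so $m\mid l$. Now $N_m(\gamma)^{l/m}=1$ and $N_m(\gamma)$ generates $\F^*$, so $m(q-1)\mid l$. If $\F$ is infinite, choose $\gamma\in\F^*$ of multiplicative order at least $\ell$, and note that $N_l(\gamma)=\gamma^l$.
\end{proof}

\section{Linearized Reed--Solomon codes in the rank metric}

Throughout this section, we fix $\gamma\in\E^*$. For $1\leqslant k\leqslant n$ and $f\in R_k$, list the values $\ev_{\gamma^i}(f)(\tau_j)$, where $i\geqslant0$ and $1\leqslant j\leqslant m$, in lexicographic order of $(i,j)$. Let $c_n(f)\in\E^n$ consist of the first $n$ of them. The map $c_n$ is $\E$-linear, and we define
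\[
\LRS_\gamma(n,k)=\{c_n(f)\mid f\in R_k\}.
\]
When $n\leqslant m$ this is a Gabidulin code. When the norms of the elements $\gamma^i$ in use are distinct, it is a linearized Reed--Solomon code \cite{MP}. Such codes are usually studied in the sum-rank metric, in which each value of $i$ gives a separate block. Here all $n$ coordinates form one block.

\subsection{A skew Wronskian inequality}

Let $P\leqslant_\E R_k$ have a basis $f_1,\dots,f_h$. For $i\geqslant0$, define
\[
A_i=\big\{\big(\ev_{\gamma^i}(f_1)(\beta),\dots,\ev_{\gamma^i}(f_h)(\beta)\big)^T\bigm|\beta\in\E\big\}\leqslant_\F\E^{[h]},
\]
and let $\delta_i$ be the $\F$-codimension of $A_i+A_{i+1}+\dots+A_{i+h-1}$ in $\E^{[h]}$. The numbers $\delta_i$ do not depend on the basis of $P$.

\begin{proposition}\label{prop:wronskian}
Suppose that $\gamma$ is $k$-regular and that the elements $N_m(\gamma)^i$, $0\leqslant i<b$, are distinct. Then
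\[
\delta_0+\delta_1+\dots+\delta_{b-1}\leqslant h(k-h).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be the automorphism of $R$ that fixes $\E$ and sends $z$ to $\gamma z$. Then $\psi(z^l)=N_l(\gamma)z^l$ and $\ev_{\gamma^i}\circ\psi^j=\ev_{\gamma^{i+j}}$. The map
\[
\mathbf w:R\longrightarrow R^h,\qquad\mathbf w(f)=(f,\psi(f),\dots,\psi^{h-1}(f)),
\]
is left $\E$-linear. Let $Q$ be the left $R$-submodule of $R^h$ generated by $\mathbf w(P)$, and let $M=R^h/Q$. Multiplication by the central element $T=z^m$ is an $\E$-linear operator on $M$. We compare the dimension of $M$ with those of the generalized eigenspaces of $T$.

First, we compute $\dim_\E M$. Choose the basis of $P$ so that the $f_p$ are monic of degrees $l_1<\dots<l_h<k$. For $d\geqslant l_p$, the vector $z^{d-l_p}\mathbf w(f_p)$ has degree $d$ and leading coefficient $(1,\eta_p,\dots,\eta_p^{h-1})$, where $\eta_p=\sigma^{d-l_p}(N_{l_p}(\gamma))$. If $l_p<l_{p'}\leqslant d$, then \eqref{eq:cocycle} and $k$-regularity give
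\[
\eta_{p'}/\eta_p=\sigma^{d-l_{p'}}\big(N_{l_{p'}-l_p}(\gamma)\big)\neq1.
\]
By the Vandermonde determinant, the leading coefficients occurring in any one degree are independent over $\E$. Hence the vectors $z^u\mathbf w(f_p)$, $u\geqslant0$, $1\leqslant p\leqslant h$, form an $\E$-basis of $Q$, and those of degree at most $d$ span all elements of $Q$ of degree at most $d$. In particular, $\mathbf w$ maps every basis of $P$ to a free $R$-basis of $Q$. Counting in degrees at most $d$, for large $d$, we obtain
\begin{equation}\label{eq:dimM}
\dim_\E M=h(d+1)-\sum_{p=1}^h(d+1-l_p)=\sum_{p=1}^hl_p\leqslant hk-\frac{h(h+1)}2.
\end{equation}

Second, we consider the eigenvalue $0$. Choose a basis $g_1,\dots,g_h$ of $P$ whose lowest terms have distinct degrees $o_1,\dots,o_h$, and write $\mathbf w(g_p)=z^{o_p}\mathbf v_p$ with $\mathbf v_p\in R^h$. The $\mathbf v_p$ are independent over $R$, because multiplying a relation among them by $T^k$ gives a relation among the $\mathbf w(g_p)$. Thus $(\sum_pR\mathbf v_p)/Q\cong\bigoplus_pR/Rz^{o_p}$ is a submodule of $M$ annihilated by $T^k$. Its dimension is
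\begin{equation}\label{eq:zero}
\sum_{p=1}^ho_p\geqslant\frac{h(h-1)}2.
\end{equation}

Third, we consider the eigenvalue $\lambda_i=N_m(\gamma)^i$. Define the $\F$-linear map
\[
\Omega_i:\E^{[h]}\longrightarrow\E^{[h]},\qquad(\beta_j)_{0\leqslant j<h}\longmapsto\Big(\sum_{j=0}^{h-1}\ev_{\gamma^{i+j}}(f_p)(\beta_j)\Big)_{1\leqslant p\leqslant h}.
\]
Its image is $A_i+\dots+A_{i+h-1}$, so $\dim_\F\ker\Omega_i=\delta_i$. By Lemma \ref{lem:skew}, $\ev_{\gamma^i}$ identifies $R^h/(T-\lambda_i)R^h$ with $\End_\F(\E)^h=\Hom_\F(\E^{[h]},\E)$. The image of $Q$ consists of the maps $\phi\circ\Omega_i$, which are exactly the maps vanishing on $\ker\Omega_i$. Therefore
\[
M/(T-\lambda_i)M\cong\Hom_\F(\ker\Omega_i,\E),
\]
and the $\lambda_i$-eigenspace of $T$ on $M$ has $\E$-dimension $\delta_i$.

Since $0,\lambda_0,\dots,\lambda_{b-1}$ are distinct, \eqref{eq:dimM} and \eqref{eq:zero} give $\sum_{i<b}\delta_i\leqslant hk-h^2$, as desired.
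\end{proof}

\begin{remark}
Proposition \ref{prop:wronskian} is modelled on the folded Wronskian argument of Guruswami and Kopparty \cite{GK}; see also Forbes and Shpilka \cite{FS}, and Fancsali and Sziklai \cite{FSz} for the connection with blocking sets. In the skew setting, a single evaluation point can contribute any deficiency between $0$ and $hm$, which is what makes the argument suitable for the rank metric. Folded linearized Reed--Solomon codes have been studied for a different purpose, namely decoding in the sum-rank metric, in \cite{HB}.
\end{remark}

\subsection{Generalized rank weights and $r$-minimality}

Now we prove the two main results of this section.

\begin{theorem}\label{thm:weights}
Let $1\leqslant k\leqslant n$ and $a=\lceil n/m\rceil$, and let $\gamma$ be $\ell$-regular with $\ell\geqslant k$. Then the following hold for $C=\LRS_\gamma(n,k)$.

{\bf(1)} The code $C$ has dimension $k$.

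{\bf(2)} If $1\leqslant h\leqslant\min\{k,a\}$ and $n-(h-1)m\leqslant\ell$, then
\[
\mathbf d_h(C)\geqslant hm-\frac{h(k-h)+am-n}{a-h+1}.
\]
\end{theorem}

\begin{proof}
Let $h$ be as in (2), and let $P\leqslant_\E R_k$ have a basis $f_1,\dots,f_h$. Let $A$ be the $\F$-span of the columns of the matrix with rows $c_n(f_1),\dots,c_n(f_h)$, and put $\delta=hm-\dim_\F A$. The space $A$ contains $A_0,\dots,A_{a-2}$, and it contains $A_{a-1}$ after adjoining $am-n$ vectors. Hence $\delta_i\geqslant\delta$ for $i<a-h$, and $\delta_{a-h}\geqslant\delta-(am-n)$. Moreover, $m(a-h)<n-(h-1)m\leqslant\ell$, so the elements $N_m(\gamma)^i=N_{mi}(\gamma)$, $0\leqslant i\leqslant a-h$, are distinct. Proposition \ref{prop:wronskian} yields
\begin{equation}\label{eq:key}
(a-h+1)\delta\leqslant h(k-h)+am-n.
\end{equation}

If $c_k(f)=0$ for some nonzero $f\in R_k$, then \eqref{eq:key} with $n=k$, $h=1$ and $\delta=m$ gives $k\leqslant k-1$. Thus $c_k$ is injective on $R_k$, and so is $c_n$. This proves (1). Every $h$-dimensional subcode now has the form $c_n(P)$, and its deficiency is $\delta$ by \eqref{eq:wt}. Hence (2) follows from \eqref{eq:key}.
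\end{proof}

\begin{theorem}\label{thm:minimal}
Let $r\geqslant1$, $k\geqslant r+2$ and $c=(r+1)(k-r-1)+1$. If $\gamma$ is $c$-regular, then $\LRS_\gamma(mr+c,k)$ is an $[mr+c,k]$ $r$-minimal code. Such a $\gamma$ exists if $\F$ is infinite, and any primitive element can be used if $\F=\F_q$ and $c\leqslant m(q-1)$.
\end{theorem}

\begin{proof}
We have $c\geqslant k$, so Theorem \ref{thm:weights} applies with $n=mr+c$, $h=r+1$ and $\ell=c$. As $h(k-h)+am-n=(a-r)m-1$, it gives $\mathbf d_{r+1}>mr$. Now apply Lemmas \ref{lem:criterion} and \ref{lem:skew}.
\end{proof}

\begin{remark}
For $r=1$, we obtain explicit $[m+2k-3,k]$ minimal codes whenever $3\leqslant k\leqslant(m(q-1)+3)/2$. For fixed $k$ and $r$, Theorem \ref{thm:minimal} covers every $q$, including $q=2$, once $m\geqslant c$. It also extends \cite[Theorem 5.4]{XKH} to cyclic extensions of infinite fields.
\end{remark}

\begin{remark}
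Let $\F=\F_q$, let $\gamma$ be primitive, and let $n=am$ with $2\leqslant a\leqslant q-1$. Theorem \ref{thm:weights} gives
\[
\mathbf d_h\geqslant hm-\frac{h(k-h)}{a-h+1}\qquad\text{for all }1\leqslant h\leqslant\min\{k,a\}.
\]
If $a\mid k$, then $\mathbf d_1\geqslant m-k/a+1$, so the code is MRD. The standard MRD code with these parameters is a direct sum of Gabidulin codes, and has $\mathbf d_2\leqslant m$ when $k\geqslant2a$. The first MRD codes with a larger second weight than such a direct sum were given in \cite{BMN}.
\end{remark}

\section{Explicit codes of optimal length}

Throughout this section, $\F=\F_q$, $H$ is a positive integer, and $\mu$ is a real number with $0<\mu\leqslant m$.

\begin{definition}
{\bf(1)} A code is $(\mu,H)$-wide if $\df(D)<\mu\dim_\E D$ for every subcode $D$ with $1\leqslant\dim_\E D\leqslant H$.

{\bf(2)} A subspace $A\leqslant_\F\E^{[h]}$ is $\mu$-thin if $\dim_\F(A\cap S)\leqslant(m-\mu)\dim_\E S$ for every $S\leqslant_\E\E^{[h]}$.
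\end{definition}

By Lemma \ref{lem:criterion}, an $(m/(r+1),r+1)$-wide code of dimension at least $r+1$ is $r$-minimal. The codes of Section 3 are $(\mu,H)$-wide at rates slightly below $\mu/m$. Our aim is to reach the rate $\mu/m$ exactly.

\subsection{A linear criterion}

For $A\leqslant_\F\E^{[h]}$ and $G\in\Mat_{k,n}(\E)$, define the $\F$-space
\[
\mathcal K(A,G)=\{Y\in\Mat_{h,k}(\E)\mid\col(YG)\subseteq A\}.
\]

\begin{lemma}\label{lem:linear}
A matrix $G\in\Mat_{k,n}(\E)$ has rank $k$ and generates a $(\mu,H)$-wide code if and only if $\mathcal K(A,G)=\{0\}$ for all $1\leqslant h\leqslant H$ and all $\mu$-thin $A\leqslant_\F\E^{[h]}$. Consequently, a direct sum of $(\mu,H)$-wide codes is $(\mu,H)$-wide.
\end{lemma}

\begin{proof}
Suppose that $G$ has rank $k$, that $A$ is $\mu$-thin and that $0\neq Y\in\mathcal K(A,G)$. Let $D$ and $S$ be the row space and the column space of $YG$ over $\E$. They have the same dimension, which lies between $1$ and $h$. By \eqref{eq:wt}, $\wt(D)\leqslant\dim_\F(A\cap S)\leqslant(m-\mu)\dim_\E D$, so the code is not wide.

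Conversely, suppose that all the stated spaces vanish. Taking $h=1$ and $A=\{0\}$ shows that $G$ has rank $k$. If the code is not wide, choose a nonzero subcode $D$ of least dimension $h\leqslant H$ with $\wt(D)\leqslant(m-\mu)h$. Let $YG$ be a generator matrix of $D$ and $A=\langle\col(YG)\rangle_\F$, so that $\dim_\F A\leqslant(m-\mu)h$. For a nonzero proper $S\leqslant_\E\E^{[h]}$, choose a matrix $Z$ of full row rank with right kernel $S$. Then $ZYG$ generates a subcode of dimension $h-\dim_\E S$ and weight $\dim_\F A-\dim_\F(A\cap S)$. By the choice of $D$, this weight exceeds $(m-\mu)(h-\dim_\E S)$, so $\dim_\F(A\cap S)<(m-\mu)\dim_\E S$. Thus $A$ is $\mu$-thin and $0\neq Y\in\mathcal K(A,G)$, a contradiction.

Finally, if $G$ is block diagonal, then $\mathcal K(A,G)$ is the product of the corresponding spaces for its blocks.
\end{proof}

We now write the criterion in matrix form. Fix an $\F$-linear surjection $\pi:\E^{[h]}\to\F^{p}$ with kernel $A$, identify $\E^{[h]}$ with the row space $\F^{hm}$, and let $B_j\in\Mat_{hm,p}(\F)$ be the matrix of $y\mapsto\pi(\tau_jy)$. Write $G=\sum_j\tau_jG_j$ with $G_j\in\Mat_{k,n}(\F)$. If $Y$ has columns $y_1,\dots,y_k$, then $\pi$ maps the $v$-th column of $YG$ to $\sum_{u,j}(G_j)_{uv}\,y_uB_j$. Hence, after reordering coordinates, $\mathcal K(A,G)$ is the left kernel of
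\begin{equation}\label{eq:Phi}
\Phi_A(G_1,\dots,G_m)=\sum_{j=1}^mB_j\otimes G_j.
\end{equation}
Since the $B_j$ have entries in $\F$, this expression makes sense when the entries of the $G_j$ lie in any $\F$-algebra, and it commutes with homomorphisms of $\F$-algebras.

For an extension $\K/\F$ of degree $\kappa$, let $\iota:\K\to\Mat_{\kappa,\kappa}(\F)$ be the regular representation in some basis, applied to matrices entrywise. A matrix over $\K$ of full row rank has a right inverse, and so does its image under $\iota$. Therefore, for matrices $G_j$ over $\K$,
\begin{equation}\label{eq:expand}
\Phi_A(G_1,\dots,G_m)\text{ has full row rank}\ \Longrightarrow\ \Phi_A(\iota(G_1),\dots,\iota(G_m))\text{ has full row rank}.
\end{equation}

\subsection{Nearly optimal codes over every finite field}

\begin{proposition}\label{prop:seed}
Let $e,a,k'$ be positive integers such that $\gcd(e,m)=1$, $H\leqslant a<q^e$ and $k'\leqslant\mu(a-H+1)$. Then there is an explicit $(\mu,H)$-wide $[eam,ek']$ code over $\E/\F$.
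\end{proposition}

\begin{proof}
Let $\F'=\F_{q^e}$ and $\E'=\E\F'$. Then $\E'=\E\otimes_\F\F'$, and $(\tau_j)$ is a basis of $\E'/\F'$. Let $\gamma$ be a primitive element of $\E'$ and let $C'=\LRS_\gamma(am,k')$, formed over $\E'/\F'$. As $k'\leqslant am\leqslant m(q^e-1)$, Theorem \ref{thm:weights} shows that $C'$ has dimension $k'$, and that its subcodes of dimension $h\leqslant H$ have deficiency at most
\[
\frac{h(k'-h)}{a-h+1}<\frac{hk'}{a-H+1}\leqslant\mu h.
\]
Thus $C'$ is $(\mu,H)$-wide. Write a generator matrix of $C'$ as $\sum_j\tau_jG_j$ with $G_j$ over $\F'$. We show that $\sum_j\tau_j\iota(G_j)$ generates the required code.

Let $A\leqslant_\F\E^{[h]}$ be $\mu$-thin with $h\leqslant H$. We claim that $A'=A\otimes_\F\F'$ is $\mu$-thin over $\E'/\F'$. On the $\E'$-subspaces of $\E'^{[h]}$, the function
\[
\phi(S)=\dim_{\F'}(A'\cap S)-(m-\mu)\dim_{\E'}S
\]
satisfies $\phi(S_1+S_2)+\phi(S_1\cap S_2)\geqslant\phi(S_1)+\phi(S_2)$. So a sum of maximizers is a maximizer, and there is a unique largest one, $S^*$. The Galois group of $\E'/\E$ preserves $\phi$, and hence preserves $S^*$. Therefore $S^*=S\otimes_\F\F'$ for some $S\leqslant_\E\E^{[h]}$. Then $A'\cap S^*=(A\cap S)\otimes_\F\F'$ and $\phi(S^*)\leqslant0$, which proves the claim.

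The matrices $B_j$ for $A$ also serve for $A'$. By Lemma \ref{lem:linear} over $\E'/\F'$, the matrix $\Phi_A(G_1,\dots,G_m)$ has full row rank. Now apply \eqref{eq:expand} and Lemma \ref{lem:linear} over $\E/\F$.
\end{proof}

The following corollary removes the restriction on $q$ in Theorem \ref{thm:minimal}, at a logarithmic cost in the term that depends on $m$.

\begin{corollary}\label{cor:allq}
Let $1\leqslant r\leqslant m-2$ and $k\geqslant r+1$, and let $e$ satisfy $\gcd(e,m)=1$ and $q^e>k+r$. Then there is an explicit $k$-dimensional $r$-minimal code of length less than $(r+1)(k+e(m+1))$. One can take $e=O(\log(km))$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:seed} with $H=r+1$, $\mu=m/(r+1)$, $k'=\lceil k/e\rceil$ and $a=r+\lceil(r+1)k'/m\rceil\leqslant r+k$, and take a $k$-dimensional subcode. Its length is $eam<(r+1)e(m+k')<(r+1)(k+e(m+1))$. By the prime number theorem, the product of the primes in $(y,2y]$ exceeds $m$ once $y$ is at least a suitable constant multiple of $\log m$. One of these primes then does not divide $m$, which gives the last assertion.
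\end{proof}

\subsection{Rounding to the exact rate}

Let $s\geqslant2$, $\LL=\F_{q^s}$, and let $\varphi$ be the Frobenius automorphism of $\LL/\F$. Put $R'=\LL[z;\varphi]$, and identify $\End_\F(\LL)$ with $\Mat_{s,s}(\F)$. For an indeterminate $X$, the map
\[
f=\sum_vf_vz^v\longmapsto f[X]=\sum_vX^vf_v\varphi^v
\]
is a homomorphism of $\F$-algebras from $R'$ to $\Mat_{s,s}(\F[X])$. We apply it to matrices entrywise. By Lemma \ref{lem:skew}, every $s\times s$ matrix over $\F$ equals $f[1]$ for a unique $f$ of degree less than $s$.

\begin{lemma}\label{lem:round}
Let $W\in\Mat_{u,u'}(R')$ have entries of degree less than $s$, and suppose that $\rank W[1]>(u-1)s$. Then $\rank W[\theta]=us$ for every $\theta\in\overline{\F}$ such that $\theta^s$ has degree greater than $u(s-1)$ over $\F$.
\end{lemma}

\begin{proof}
Column operations based on division with remainder give an invertible matrix $Z$ over $R'$ such that $WZ=(W'\mid0)$, where $W'$ is in column echelon form and has at most $u$ columns, all nonzero. The matrix $Z[X]$ is invertible over $\F[X]$. Since $\rank W[1]>(u-1)s$, the matrix $W'$ has exactly $u$ columns. It is therefore triangular, with nonzero diagonal entries $g_1,\dots,g_u$. Put
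\[
\Delta(X)=\det W'[X]=\prod_{i=1}^u\det g_i[X].
\]
The leading coefficient of each $g_i[X]$ is an invertible matrix, so $\Delta\neq0$ and $W[X]$ has a nonzero minor of order $us$. This minor is a multiple of $\Delta$, and so $\deg\Delta\leqslant us(s-1)$.

Next, we show that $\Delta\in\F[X^s]$. After extending scalars to $\overline\F$, there is a basis in which the elements of $\LL$ act diagonally and $\varphi$ is a cyclic shift. In this basis, the $(\alpha,\beta)$ entry of $g_i[X]$ involves only powers $X^v$ with $v\equiv\alpha-\beta\pmod s$. Hence every term in the expansion of $\det g_i[X]$ has degree divisible by $s$.

Thus $\Delta(X)=\Delta_0(X^s)$ with $0\neq\Delta_0\in\F[X]$ and $\deg\Delta_0\leqslant u(s-1)$. It follows that $\Delta(\theta)\neq0$, and so $\rank W[\theta]=us$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:main}
Let $1\leqslant k_0\leqslant n_0$ be integers, and put $\mu=mk_0/n_0$ and $b=Hm(\lceil\mu H\rceil+1)$. Let $e$ be a positive integer such that $\gcd(e,m)=1$ and $q^e>(b+1)n_0/m$. Then for every integer $\nu\geqslant4Hmk_0b^2e^2$, there is an explicit $(\mu,H)$-wide $[\nu n_0,\nu k_0]$ code $C$. Equivalently,
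\[
\mathbf d_h(C)>hm\Big(1-\frac{k_0}{n_0}\Big)\qquad\text{for all }1\leqslant h\leqslant H.
\]
\end{theorem}

\begin{proof}
Let $s\in\{be,be+1\}$ and $\kappa>Hmk_0(s-1)$. We first construct a wide $[s\kappa n_0,s\kappa k_0]$ code. Put
\[
a=\Big\lfloor\frac{sn_0}{em}\Big\rfloor,\qquad k'=\lfloor\mu(a-H+1)\rfloor.
\]
Then $a\leqslant(b+1)n_0/m<q^e$, $eam\leqslant sn_0$ and
\begin{equation}\label{eq:loss}
0\leqslant sk_0-ek'<e(\mu H+1).
\end{equation}
Since $s\geqslant e(\mu H+1)$, we have $k'\geqslant1$, and hence $a\geqslant H$. Take a generator matrix of the $[eam,ek']$ code of Proposition \ref{prop:seed}, and append zero rows and columns to obtain $G\in\Mat_{sk_0,sn_0}(\E)$.

Write $G=\sum_j\tau_jG_j$ with $G_j$ over $\F$. Cutting $G_j$ into $s\times s$ blocks, we have $G_j=\widetilde G_j[1]$ for a unique $\widetilde G_j\in\Mat_{k_0,n_0}(R')$ with entries of degree less than $s$. Let $\theta$ be a primitive element of $\K=\F_{q^\kappa}$, and define
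\begin{equation}\label{eq:generator}
G^*=\sum_{j=1}^m\tau_j\,\iota\big(\widetilde G_j[\theta]\big)\in\Mat_{s\kappa k_0,\,s\kappa n_0}(\E).
\end{equation}
The element $\theta^s$ has degree $\kappa$ over $\F$. Indeed, $\kappa>2(s-1)$ gives $s<q^{\kappa/2}+1$, so the order of $\theta^s$ is at least $(q^\kappa-1)/s>q^{\kappa/2}-1$.

Let $A\leqslant_\F\E^{[h]}$ be $\mu$-thin with $h\leqslant H$. By Lemma \ref{lem:linear}, $\mathcal K(A,G)$ consists of the matrices supported on the columns that correspond to the appended zero rows of $G$. Hence, by \eqref{eq:loss},
\[
\dim_\F\mathcal K(A,G)=hm(sk_0-ek')<Hme(\mu H+1)\leqslant s.
\]
The matrix $W=\Phi_A(\widetilde G_1,\dots,\widetilde G_m)$ over $R'$ has $u=hmk_0$ rows and entries of degree less than $s$. Since $W[1]=\Phi_A(G_1,\dots,G_m)$, the last inequality says that $\rank W[1]>(u-1)s$. As $\kappa>u(s-1)$, Lemma \ref{lem:round} shows that $W[\theta]$ has full row rank. By \eqref{eq:expand}, $\mathcal K(A,G^*)=\{0\}$. Lemma \ref{lem:linear} now shows that $G^*$ generates a wide code with the stated parameters.

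Finally, let $s=be$ and $\kappa_0=Hmk_0s+1$. Every integer at least $s^2$ is a nonnegative integer combination of $s$ and $s+1$. Since
\[
\nu\geqslant4Hmk_0s^2\geqslant(2s+1)\kappa_0+s^2,
\]
we can write $\nu=s\kappa+(s+1)\kappa'$ with $\kappa,\kappa'\geqslant\kappa_0$. The direct sum of the codes constructed for $(s,\kappa)$ and $(s+1,\kappa')$ is wide by Lemma \ref{lem:linear}.
\end{proof}

\begin{remark}
The use of a division algebra to force the rank of a matrix of the form \eqref{eq:Phi} to be a multiple of the block size is due to Ivanyos, Qiao and Subrahmanyam \cite{IQS}; Lemma \ref{lem:round} is a version of their regularity lemma with a degree bound. Ideas from subspace designs have been applied to such matrices, in another setting, in \cite{CGGRT}. Passing to an auxiliary field, and then taking direct sums, follows \cite{GN,Gia}, where the matrix over the auxiliary field is random. Lemma \ref{lem:linear} and the claim in the proof of Proposition \ref{prop:seed} are instances of standard arguments on semistable representations (see \cite{King}).
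\end{remark}

\subsection{Optimal $r$-minimal codes and maximum evasive subspaces}

\begin{corollary}\label{cor:optimal}
Let $1\leqslant r\leqslant m-2$, and let $e$ satisfy $\gcd(e,m)=1$ and $q^e>(r+1)^2(m+2)$. For every
\[
k\geqslant4(r+1)^3m^3(m+1)^2e^2,
\]
there is an explicit $[(r+1)k,k]$ $r$-minimal code, and no shorter one exists. One can take $e=O(\log m)$ for all $q$, and $e=1$ if $q>(r+1)^2(m+2)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $k_0=1$ and $n_0=H=r+1$, so that $\mu H=m$ and $b=(r+1)m(m+1)$. The code is $r$-minimal by Lemma \ref{lem:criterion}, and its length is optimal by Proposition \ref{prop:lower} below. The bound on $e$ follows as in Corollary \ref{cor:allq}.
\end{proof}

\begin{corollary}\label{cor:evasive}
There is an absolute constant $c_0$ such that the following hold for every $q$ and $m\geqslant2$.

{\bf(1)} Let $1\leqslant h\leqslant t<m$. If $k\geqslant m^{c_0}$ and $(t+1)\mid kmh$, then there is an explicit maximum $(h,t)$-evasive subspace of $\E^k$.

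{\bf(2)} Let $2\leqslant d\leqslant m$ and $H\geqslant1$. If $n\geqslant(mH)^{c_0}$ and $m\mid n(d-1)$, then there is an explicit $[n,n(m-d+1)/m]$ MRD code with minimum distance $d$ such that $\mathbf d_h>h(d-1)$ for all $1\leqslant h\leqslant H$.
\end{corollary}

\begin{proof}
In both parts we apply Theorem \ref{thm:main} with $k_0/n_0=\mu/m$ in lowest terms and with the least admissible $e$. The resulting threshold is polynomial in $m$ and $H$.

{\bf(1)} Take $H=h$ and $\mu=(t+1)/h$. Let $G$ generate the resulting code, which has length $n=kmh/(t+1)$, and put
\[
J=\{y\in\E^k\mid\mathrm{Tr}_{\E/\F}(yg)=0\text{ for all }g\in\col(G)\}.
\]
Then $\dim_\F J\geqslant km-n=km(t+1-h)/(t+1)$. For $S\leqslant_\E\E^k$, the nondegeneracy of the trace form and \eqref{eq:wt} give $\dim_\F(J\cap S)=\df(SG)$. This is at most $t$ when $\dim_\E S\leqslant h$. Since $\dim_\F J\geqslant k>t$, the $\E$-span of $J$ has dimension greater than $h$. Lemma \ref{lem:BCMT}, applied inside this span, shows that $J$ spans $\E^k$ and is maximum.

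{\bf(2)} Take $\mu=m-d+1$. Then $\mathbf d_h>h(d-1)$ for $h\leqslant H$, and the code attains the Singleton bound $km\leqslant n(m-\mathbf d_1+1)$.
\end{proof}

\begin{remark}
Part (1) of Corollary \ref{cor:evasive} makes the case $t<m$ of \cite[Theorem 1.1]{Gia} explicit and removes the assumption $\gcd(h,t+1)=1$. Corollary \ref{cor:optimal} does the same for \cite[Theorems 1.2 and 1.3]{Gia} as far as length is concerned. The cases $h=t$ in (1) and $H=1$ in (2) were already known from \cite{GN,New}, with a smaller threshold in \cite{GN}.
\end{remark}

\section{Lower bounds for the minimal length}

Throughout this section, $\F=\F_q$, $1\leqslant r\leqslant m-2$ and $k\geqslant r+1$. We build a subcode of large deficiency one dimension at a time, in the spirit of \cite[Proposition 5.2]{XKH} and \cite{FSz}.

\begin{lemma}\label{lem:step}
Let $C$ be an $[n,k]$ code, and let $D$ be a subcode of dimension $j<k$. If $u\in\{0,\dots,m\}$ satisfies $u(n-\wt(D))<(k-j)m$, then $D$ lies in a subcode $D'$ of dimension $j+1$ with $\df(D')\geqslant\df(D)+u$.
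\end{lemma}

\begin{proof}
Let $n'=n-\wt(D)$, and let the columns of $Z\in\Mat_{n,n'}(\F)$ be a basis of the space of vectors in $\F^{[n]}$ annihilated by $D$. Choose a complement $C'$ of $D$ in $C$, and a subspace $A\leqslant_\F\E$ of codimension $u$. The $\F$-linear map $C'\to(\E/A)^{n'}$ induced by $x\mapsto xZ$ has a nonzero element $x$ in its kernel, since $un'<(k-j)m$. The entries of $xZ$ span at most $m-u$ dimensions over $\F$. By \eqref{eq:wt}, $\wt(D+\E x)\leqslant\wt(D)+m-u$, as desired.
\end{proof}

\subsection{The bound $(r+1)k$}

The next result is a dual form of Lemma \ref{lem:BCMT}, and appears in \cite{Gia} for $r=1$. We give a direct proof.

\begin{proposition}\label{prop:lower}
It holds that $\varpi_{\E/\F}(k,r)\geqslant(r+1)k$.
\end{proposition}

\begin{proof}
Let $C$ be an $[n,k]$ code with $n<(r+1)k$. Since $m\geqslant r+2$ and $k\geqslant r+1$, we have $n\leqslant(k-1)m$. By counting $\F$-dimensions, there are $x_0,\dots,x_r\in C$, not all zero, such that $\sum_i\sigma^i(x_i)=0$. Let $y_1,\dots,y_h$ be a basis of their span $D$, and write $x_i=\sum_la_{il}y_l$. The matrix $(a_{il})$ has rank $h$. Every column of the matrix with rows $y_1,\dots,y_h$ lies in the kernel of
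\[
\phi:\E^{[h]}\longrightarrow\E,\qquad(\beta_l)\longmapsto\sum_{i=0}^r\sigma^i\Big(\sum_la_{il}\beta_l\Big),
\]
so $\df(D)\geqslant\rank_\F\phi$. Choose $0\neq v\in\E^{[h]}$ with $\sum_la_{il}v_l=0$ for the $h-1$ indices $i>r+1-h$. Then $\beta\mapsto\phi(\beta v)$ is given by a nonzero polynomial of degree at most $q^{r+1-h}$, and therefore $\df(D)\geqslant m-(r+1-h)$.

If a subcode $D_1$ of dimension $j\leqslant r$ has $\df(D_1)<m$, then $n-\wt(D_1)<(k-j)m$, so Lemma \ref{lem:step} with $u=1$ increases both its dimension and its deficiency. After at most $r+1-h$ such steps, starting from $D$, we reach a subcode of dimension at most $r+1$ and deficiency at least $m$. Hence $C$ is not $r$-minimal.
\end{proof}

\subsection{The bound $(r+1)k$ is not attained in small dimension}

\begin{theorem}\label{thm:lower}
{\bf(1)} If an $[n,k]$ $r$-minimal code exists, then $\rho=(k-r)/n$ satisfies
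\begin{equation}\label{eq:lower}
\Big(1+\frac rm-(r+1)\rho\Big)(n+rm\rho)\geqslant\frac{r^2m\rho}2.
\end{equation}

{\bf(2)} Fix $r$, and let $m\to\infty$ with $m=o(k)$ and $k=o(m^2)$. Then, uniformly in $q$,
\[
\varpi_{\E/\F}(k,r)\geqslant(r+1)k+\Big(\frac{r^2}{2r+2}-o(1)\Big)m.
\]

{\bf(3)} If $\varpi_{\E/\F}(k,1)=2k$, then $k\geqslant(m^2+4)/8$ for even $m$, and $k\geqslant(m-1)^2/4$ for odd $m$.
\end{theorem}

\begin{proof}
{\bf(1)} We construct subcodes $\{0\}=D_0\subset D_1\subset\dots\subset D_{r+1}$ with $\dim_\E D_j=j$. Given $D_j$ with $j\leqslant r$, put $n_j=n-\wt(D_j)$, which is positive because $n>mr$. Let $u_j=\lceil(k-j)m/n_j\rceil-1$. We have $u_j<m$, since otherwise Lemma \ref{lem:step} with $u=m$ would contradict Lemma \ref{lem:criterion}. Apply Lemma \ref{lem:step} with $u=u_j$ to obtain $D_{j+1}$, and put $w_j=\wt(D_{j+1})-\wt(D_j)$ and $w=m+1-\rho m$. Using $n/n_j\geqslant1+(n-n_j)/n$, we get
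\begin{equation}\label{eq:wj}
w_j\leqslant m+1-\frac{(k-j)m}{n_j}\leqslant w-\frac{\rho m}n(n-n_j)\leqslant w.
\end{equation}
Let $\varepsilon=(r+1)w-mr-1=m+r-(r+1)\rho m$. Since $\sum_{j=0}^rw_j\geqslant mr+1$, summing \eqref{eq:wj} gives
\[
\varepsilon\geqslant\frac{\rho m}n\sum_{j=1}^r(n-n_j)\geqslant0.
\]
In particular, $(r+1)w>mr$. Moreover,
\[
n-n_j=\sum_{i<j}w_i\geqslant mr+1-(r+1-j)w=jw-\varepsilon,
\]
so $\sum_{j=1}^r(n-n_j)\geqslant r^2m/2-r\varepsilon$. Thus $\varepsilon(n+rm\rho)\geqslant r^2m^2\rho/2$, and dividing by $m$ gives \eqref{eq:lower}.

{\bf(2)} Let $n=\varpi_{\E/\F}(k,r)$. By Proposition \ref{prop:lower} and \eqref{eq:XKH}, $n=(r+1)k+O(m)$. Hence $\rho\to1/(r+1)$, $m/n\to0$ and $n/m=o(m)$. Rewriting \eqref{eq:lower} as
\[
\Big(n+\frac{rn}m-(r+1)(k-r)\Big)\Big(1+\frac{rm\rho}n\Big)\geqslant\frac{r^2m\rho}2
\]
gives the result.

{\bf(3)} Let $C$ be a $[2k,k]$ minimal code and $w_0=\lfloor m/2\rfloor+1$. Since $2k\geqslant m+1$, we have $w_0\leqslant k$. Lemma \ref{lem:step} with $D=\{0\}$ and $u=m-w_0$ gives a one-dimensional subcode of weight $w\leqslant w_0$. If $w(2k-w)<(k-1)m$, then a second application with $u=w$ gives a two-dimensional subcode of deficiency at least $m$, a contradiction. Therefore
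\[
(k-1)m\leqslant w(2k-w)\leqslant w_0(2k-w_0),
\]
that is, $k(2w_0-m)\geqslant w_0^2-m$. This is the assertion for both parities of $m$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:lower}, a threshold as in Corollary \ref{cor:optimal} is necessary, and for $r=1$ it must be at least of order $m^2$. We do not know whether an explicit construction can reach this order.
\end{remark}

\end{document}
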